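\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\x}{\bar{x}}
\newcommand{\oo}{so^{\mathrm{odd}}}
\renewcommand{\oe}{o^{\mathrm{even}}}
\renewcommand{\sp}{sp}
\newcommand{\hl}{\widehat{\lambda}}
\newcommand{\hm}{\widehat{\mu}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of skew Schur polynomial factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ayyer and Fischer showed that certain skew Schur polynomials, evaluated at pairs of reciprocal variables, are products of two skew characters of symplectic or orthogonal groups. Their proof is bijective and is based on perfect matchings of honeycomb graphs. We obtain both of their factorizations from one block determinant. The idea is to start from Weyl's formula for the outer shape and to replace some of the variables by linear forms that read off the inner shape. This leaves the symmetry of the determinant intact, so that the elementary argument of Ayyer and Behrend for straight shapes applies. No determinantal formula for skew characters is assumed.
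\end{abstract}

\maketitle

\section{Introduction}

The \emph{Schur polynomials} are the characters of the irreducible polynomial representations of the general linear group. When their variables come in reciprocal pairs, some of them split into two characters of other classical groups. Ciucu and Krattenthaler \cite{CiuKra09} proved this for rectangular shapes, and Ayyer and Behrend \cite{AyyBeh19} for the two families
\begin{align}
\hl&=(\lambda_1+1,\ldots,\lambda_n+1,-\lambda_n,\ldots,-\lambda_1)+\lambda_1, \label{fam1}\\
\hl&=(\lambda_1,\ldots,\lambda_n,-\lambda_n,\ldots,-\lambda_1)+\lambda_1. \label{fam2}
\end{align}
Here $\lambda=(\lambda_1,\ldots,\lambda_n)$ is a partition, and a number added to a tuple is added to all of its entries.

We recall Weyl's formulas for the characters involved, in the form given in \cite[Section~2]{AyyBeh19}. For $z=(z_1,\ldots,z_n)$, write $\bar z_i=z_i^{-1}$ and
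\[
\Delta(z)=\prod_{i<j}(z_i-z_j),\qquad D(z)=\prod_{i<j}(z_i+\bar z_i-z_j-\bar z_j).
\]
The Schur polynomial and the \emph{symplectic}, \emph{odd orthogonal} and \emph{even orthogonal characters} are the following quotients, all determinants being of order $n$:
\begin{align}
s_\lambda(z)&=\frac{\det\big(z_i^{\lambda_j+n-j}\big)}{\Delta(z)}, \label{weylA}\\
\sp_\lambda(z)&=\frac{\det\big(z_i^{\lambda_j+n-j+1}-\bar z_i^{\lambda_j+n-j+1}\big)}{D(z)\prod_i(z_i-\bar z_i)}, \label{weylC}\\
\oo_\lambda(z)&=\frac{\det\big(z_i^{\lambda_j+n-j+1/2}-\bar z_i^{\lambda_j+n-j+1/2}\big)}{D(z)\prod_i(z_i^{1/2}-\bar z_i^{1/2})}, \label{weylB}\\
\oe_\lambda(z)&=\frac{\det\big(z_i^{\lambda_j+n-j}+\bar z_i^{\lambda_j+n-j}\big)}{(1+\delta_{\lambda_n,0})\,D(z)}. \label{weylD}
\end{align}
In \eqref{weylD}, $\lambda$ may also be a \emph{half-integer partition}, that is, a weakly decreasing tuple of positive elements of $\mathbb{Z}+\frac12$.

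Skew characters describe the restriction of these characters to a subgroup, see Koike and Terada \cite{KoiTer90}. Let $n=m+k$, $y=(y_1,\ldots,y_m)$ and $x=(x_1,\ldots,x_k)$. For $\chi\in\{\sp,\oo,\oe\}$, the \emph{skew characters} $\chi_{\lambda/\nu}(x)$ are the coefficients in the \emph{branching rule}
\begin{equation}\label{branch}
\chi_\lambda(y,x)=\sum_{\nu=(\nu_1,\ldots,\nu_m)}\chi_\nu(y)\,\chi_{\lambda/\nu}(x).
\end{equation}
The sum is over partitions, or over half-integer partitions if $\lambda$ is one. The coefficients are unique, because $\chi_\nu(y)$ has the lexicographically leading monomial $y^\nu$. For $m=0$ we have $\chi_{\lambda/\emptyset}=\chi_\lambda$. Skew characters can equally be defined by trapezoidal patterns, as is done in \cite{AyyFis20}. We check this in Section~\ref{sec_patterns}.

Our purpose is to give a short proof of the following theorem of Ayyer and Fischer. Its case $m=0$ is the result of Ayyer and Behrend, which is Theorem~1.1 in \cite{AyyFis20}.

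\begin{thm}[{\cite[Theorem~1.2]{AyyFis20}}]\label{main}
Let $0\le m<n$, $k=n-m$ and $x=(x_1,\ldots,x_k)$, and let $\lambda=(\lambda_1,\ldots,\lambda_n)$ and $\mu=(\mu_1,\ldots,\mu_m)$ be partitions.
\begin{enumerate}
\item If $\hl$ is as in \eqref{fam1} and $\hm=(\mu_1+1,\ldots,\mu_m+1,-\mu_m,\ldots,-\mu_1)+\lambda_1$, then
\begin{equation}\label{fact1}
s_{\hl/\hm}(x_1,\x_1,\ldots,x_k,\x_k)=\sp_{\lambda/\mu}(x)\,\oe_{(\lambda+1)/(\mu+1)}(x).
\end{equation}
\item If $\hl$ is as in \eqref{fam2} and $\hm=(\mu_1,\ldots,\mu_m,-\mu_m,\ldots,-\mu_1)+\lambda_1$, then
\begin{equation}\label{fact2}
s_{\hl/\hm}(x_1,\x_1,\ldots,x_k,\x_k)=\frac{\oo_{\lambda/\mu}(x)\,\oe_{(\lambda+\frac12)/(\mu+\frac12)}(x)}{\prod_{r=1}^k\big(x_r^{1/2}+\x_r^{1/2}\big)}.
\end{equation}
\end{enumerate}
The left-hand sides are read as zero unless $\hm$ is a partition contained in $\hl$.
\end{thm}

The proof in \cite{AyyFis20} turns each character into a weighted count of perfect matchings. It then symmetrizes the edge weights by a randomized bijection, nearly doubles the graph for part~(2), and applies Ciucu's factorization theorem \cite{Ciu97}. It is written out for straight shapes, and the changes needed for skew shapes are outlined. We know of no other published proof for $m>0$. For $m=0$, on the other hand, Ayyer and Behrend \cite[Section~4]{AyyBeh19} only need to apply the identity
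\begin{equation}\label{block}
\det\begin{pmatrix}A&B\\B&A\end{pmatrix}=\det(A+B)\,\det(A-B)
\end{equation}
to the numerator of \eqref{weylA}.

We show that \eqref{block} suffices for all $m$. The matrices $A$ and $B$ of Ayyer and Behrend are formed by evaluating powers $t^{a}$ and $t^{-a}$ at $n$ points, and nothing in their argument requires these $n$ linear forms to be evaluations. We replace $m$ of them by forms that divide by a fixed Laurent polynomial and extract a coefficient. The three determinants in \eqref{block} then become the three skew characters of the theorem, up to Weyl denominators. Both parts are proved at once, and half-integer shapes need no separate treatment. The proof is not bijective.

The use of \eqref{block} and the comparison of denominators are taken from \cite{AyyBeh19}. Finding branching coefficients by clearing the Weyl denominator is classical, see for instance \cite[Chapter~8]{GooWal09}. What we add is the choice of linear forms that serves all three characters and preserves the block structure.

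Determinants of Jacobi--Trudi type for skew characters have been found by Jing, Li and Wang \cite{JLW24}, by Albion, Fischer, H\"ongesberg and Schreier-Aigner \cite{AFHS24}, and by Jing, Li, Wang and Ye \cite{JLWY25}, using vertex operators or lattice paths. Albion \cite{Alb23} lifts the case $m=0$ to universal characters and mentions such determinants in connection with the skew case. One could try to apply \eqref{block} to the dual Jacobi--Trudi formulas of \cite{AFHS24}, but a proof of this kind would rest on the main theorem of that paper and would need a supplement for half-integer shapes. We use none of these results.

\subsection*{Structure of the paper}
Section~\ref{sec_patterns} reconciles \eqref{branch} with the definitions in \cite{AyyFis20}. A reader who accepts \eqref{branch} may skip it. In Section~\ref{sec_forms}, we introduce the linear forms and identify the three determinants. Theorem~\ref{main} follows in Section~\ref{sec_proof}.

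\subsection*{Conventions}
Partitions may have zero parts, and these are counted among the parts. A bar over a variable denotes its reciprocal. We write $[t^b]f$ for the coefficient of $t^b$ in $f$, and $y^\nu=y_1^{\nu_1}\cdots y_m^{\nu_m}$. Empty products and empty determinants equal $1$.

\section{Skew characters as generating functions of patterns}
\label{sec_patterns}

A \emph{half pattern} is an array of non-negative numbers $P_{i,j}$, with $\lceil i/2\rceil$ entries in row $i$, that satisfies
\[
P_{2i\pm1,j}\le P_{2i,j}\quad\text{and}\quad P_{2i,j}\le P_{2i\pm1,j+1}
\]
whenever the entries exist. The entries $P_{2i-1,1}$ are its \emph{odd starters}. We identify a row with the tuple obtained by reading it from right to left, and write $\nu^-$ for the tuple $\nu$ with its last entry negated.

\begin{defi}[Patterns and their weights]\label{def_patterns}
A \emph{symplectic pattern} is a half pattern with $2n$ rows and integer entries. In a \emph{split orthogonal pattern}, each odd starter may also be a half-integer. An \emph{orthogonal pattern} arises from a half pattern with $2n-1$ rows, whose entries are all integers or all half-integers, by giving a sign to each non-zero odd starter.

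Let $r_i=\sum_j|P_{i,j}|$, with $r_0=r_{-1}=0$. Let $\sigma_i=-1$ if $P_{2i-1,1}<0$ and $\sigma_i=1$ otherwise, with $\sigma_0=1$. The \emph{weight} of a pattern is $z_1^{e_1}\cdots z_n^{e_n}$, where
\[
e_i=\begin{cases}
r_{2i}-2r_{2i-1}+r_{2i-2}&\text{for the first two types,}\\
\sigma_{i-1}\sigma_i\,(r_{2i-1}-2r_{2i-2}+r_{2i-3})&\text{for orthogonal patterns.}
\end{cases}
\]
For $1\le m<n$, a \emph{trapezoidal} pattern is subject to the same conditions, but begins with row $2m$, or with row $2m-1$ in the orthogonal case. Its weight is $x_1^{e_{m+1}}\cdots x_k^{e_n}$.
\end{defi}

We use the classical description of straight characters on which \cite[Section~2]{AyyFis20} is also based.

\begin{thm}[Proctor {\cite[Theorems~4.2, 7.1 and 7.3]{Pro94}}]\label{proctor}
For a partition $\lambda$, the characters $\sp_\lambda(z)$ and $\oo_\lambda(z)$ are the generating functions of the symplectic and the split orthogonal patterns with bottom row $\lambda$. For a partition or half-integer partition $\lambda$, the character $\oe_\lambda(z)$ is the generating function of the orthogonal patterns with bottom row $\lambda$ or $\lambda^-$.
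\end{thm}

\begin{prop}\label{prop_patterns}
Let $1\le m<n$. The expansions \eqref{branch} exist. The coefficients $\sp_{\lambda/\nu}(x)$ and $\oo_{\lambda/\nu}(x)$ are the generating functions of the trapezoidal symplectic and split orthogonal patterns with top row $\nu$ and bottom row $\lambda$. If $\nu_m>0$, then $\oe_{\lambda/\nu}(x)$ is half the generating function of the trapezoidal orthogonal patterns with top row $\nu$ or $\nu^-$ and bottom row $\lambda$ or $\lambda^-$.
\end{prop}

\begin{proof}
For $\sp$ and $\oo$, put $z=(y,x)$ in Theorem~\ref{proctor} and cut each pattern along row $2m$. This gives \eqref{branch} with the stated coefficients.

For $\oe$, cutting along row $2m-1$ gives $\oe_\lambda(y,x)=\sum_\tau H_\tau(y)G_\tau(x)$. Here $H_\tau$ enumerates the upper parts with bottom row $\tau$, and $G_\tau$ the trapezoidal parts with top row $\tau$. Let a prime denote the substitution $x_1\mapsto\x_1$. It fixes $\oe_\lambda(y,x)$ by \eqref{weylD}, so
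\[
\oe_\lambda(y,x)=\sum_\tau H_\tau(y)\,\frac{G_\tau(x)+G'_\tau(x)}{2}.
\]
Negating a non-zero starter in the top row of a trapezoidal pattern negates $e_{m+1}$ and changes no other exponent. Hence, if $\nu_m>0$, the terms $\tau=\nu$ and $\tau=\nu^-$ have the same second factor $(G_\nu+G_{\nu^-})/2$. By Theorem~\ref{proctor}, their first factors add up to $\oe_\nu(y)$. If $\nu_m=0$, then $H_\nu=\oe_\nu(y)$ already.
\end{proof}

The inequalities of a half pattern show that these generating functions vanish unless $\nu\subseteq\lambda$, in agreement with the convention of \cite{AyyFis20}. Theorem~\ref{main} involves $\oe_{\lambda/\nu}$ only for inner shapes whose parts are all positive.

\begin{rem}
The generating function that follows \cite[Definition~6.7]{AyyFis20} admits both top rows but omits the factor $\frac12$. This factor is needed. For $\lambda=(0,0)$ and $\mu=(0)$, the left-hand side of \eqref{fact1} is $x_1+\x_1$ and $\sp_{\lambda/\mu}=1$, whereas the four orthogonal patterns have total weight $2(x_1+\x_1)$. The normalization in \eqref{branch} is the representation-theoretic one, and it is also the one used in \cite[Example~6.10]{AyyFis20}.
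\end{rem}

\section{Replacing variables by linear forms}
\label{sec_forms}

Let $c=1$ for part~(1) of Theorem~\ref{main} and $c=\frac12$ for part~(2), and put
\[
a_j=\lambda_j+n-j+c\quad(1\le j\le n),\qquad b_i=\mu_i+m-i+c\quad(1\le i\le m).
\]
Both sequences are positive and strictly decreasing. Let $\chi^-_{\lambda/\mu}$ stand for $\sp_{\lambda/\mu}$ if $c=1$ and for $\oo_{\lambda/\mu}$ if $c=\frac12$, and let $\chi^+_{\lambda/\mu}=\oe_{(\lambda+c)/(\mu+c)}$. We use the same notation for straight shapes. With
\[
d^+(z)=D(z),\qquad d^-(z)=D(z)\prod_i\big(z_i^c-\bar z_i^c\big),
\]
the formulas \eqref{weylC}--\eqref{weylD} give
\begin{equation}\label{weyl}
d^\pm(z)\,\chi^\pm_\lambda(z)=\det_{1\le i,j\le n}\big(z_i^{a_j}\pm\bar z_i^{a_j}\big).
\end{equation}

Set $X=(x_1,\ldots,x_k,\x_k,\ldots,\x_1)$ and
\[
E(t)=\prod_{r=1}^k(t+\bar t-x_r-\x_r)=t^{-k}\prod_{r=1}^k(t-x_r)(t-\x_r).
\]
This one Laurent polynomial describes how all the denominators split. For $y=(y_1,\ldots,y_m)$ and $u=(u_1,\ldots,u_{2m})$, its two expressions show that
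\begin{equation}\label{split}
d^\pm(y,x)=d^\pm(y)\,d^\pm(x)\prod_{i=1}^mE(y_i),\qquad
\Delta(u,X)=\Delta(u)\,\Delta(X)\prod_{i=1}^{2m}u_i^kE(u_i).
\end{equation}

\begin{defi}[The forms $\theta_i$ and the matrices $A$ and $B$]\label{def_forms}
Let $K=\mathbb{Q}(x_1^{1/2},\ldots,x_k^{1/2})$ and $V=K[t^{1/2},t^{-1/2}]$. Choose $K$-linear forms $\theta_1,\ldots,\theta_n$ on $V$ such that, for all $f\in V$,
\begin{equation}\label{theta}
\theta_i(Ef)=[t^{b_i}]f\quad(1\le i\le m),\qquad\theta_{m+r}(f)=f(x_r)\quad(1\le r\le k).
\end{equation}
Define
\[
A=\big(\theta_i(t^{a_j})\big)_{1\le i,j\le n},\qquad B=\big(\theta_i(t^{-a_j})\big)_{1\le i,j\le n}.
\]
\end{defi}

Such forms exist: since multiplication by $E$ is injective, the first condition defines $\theta_i$ on the subspace $EV$, and any extension to $V$ will do. We also need the reflected forms $\theta_i^*(f)=\theta_i\big(f(\bar t\,)\big)$. As $E(\bar t\,)=E(t)$, they satisfy
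\begin{equation}\label{thetastar}
\theta_i^*(Ef)=[t^{-b_i}]f\quad(1\le i\le m),\qquad\theta^*_{m+r}(f)=f(\x_r)\quad(1\le r\le k).
\end{equation}

A linear form on $V$ can be applied to any one variable of a Laurent polynomial in several variables. If that Laurent polynomial is a determinant in which the variable occurs in a single row, then the form simply acts on the entries of that row.

\begin{lem}\label{lem_half}
We have $\det(A\pm B)=d^\pm(x)\,\chi^\pm_{\lambda/\mu}(x)$.
\end{lem}

\begin{proof}
Put $z=(y,x)$ and $F(y)=d^\pm(y)\,\chi^\pm_\lambda(y,x)$. By \eqref{weyl} and \eqref{split},
\[
\det_{1\le i,j\le n}\big(z_i^{a_j}\pm\bar z_i^{a_j}\big)=d^\pm(x)\,F(y)\prod_{i=1}^mE(y_i).
\]
Apply $\theta_i$ to the variable $y_i$ for $i=1,\ldots,m$. By \eqref{theta}, the left-hand side becomes $\det(A\pm B)$, and the right-hand side becomes $d^\pm(x)\,[y^b]F(y)$.

By \eqref{branch}, $F(y)$ is a linear combination of Weyl numerators in $y$, and the numerator $\det\big(y_i^{b_j}\pm\bar y_i^{b_j}\big)$ has the coefficient $\chi^\pm_{\lambda/\mu}(x)$. The exponent vectors occurring in any such numerator are signed permutations of the non-negative, strictly decreasing sequence that indexes it. So $y^b$ occurs only in the numerator indexed by $b$, where its coefficient is $1$. Therefore $[y^b]F(y)=\chi^\pm_{\lambda/\mu}(x)$.
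\end{proof}

The same argument applies to the Schur polynomial, provided that we use the reflected forms for half of the variables.

\begin{lem}\label{lem_full}
We have $\det\begin{pmatrix}A&B\\B&A\end{pmatrix}=\Delta(X)\,s_{\hl/\hm}(X)$.
\end{lem}

\begin{proof}
Put $\ell=\lambda_1+n+c-1$ and
\[
\alpha=(a_1,\ldots,a_n,-a_n,\ldots,-a_1),\qquad\beta=(b_1,\ldots,b_m,-b_m,\ldots,-b_1).
\]
In both parts of the theorem, the definitions of $\hl$ and $\hm$ say that
\begin{equation}\label{centre}
\hl_j+2n-j-\ell=\alpha_j,\qquad\hm_j+2m-j+k-\ell=\beta_j.
\end{equation}
Put $Z=(u,X)$ and $F(u)=(u_1\cdots u_{2m})^{k-\ell}\,\Delta(u)\,s_{\hl}(u,X)$. The entries of $X$ have product $1$, so \eqref{weylA}, \eqref{split} and \eqref{centre} give
\begin{equation}\label{big}
\det_{1\le i,j\le2n}\big(Z_i^{\alpha_j}\big)=\Delta(X)\,F(u)\prod_{i=1}^{2m}E(u_i).
\end{equation}
Apply $\theta_1,\ldots,\theta_m,\theta_m^*,\ldots,\theta_1^*$ to the variables $u_1,\ldots,u_{2m}$, in this order.

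By \eqref{theta} and \eqref{thetastar}, the right-hand side of \eqref{big} becomes $\Delta(X)\,[u^\beta]F(u)$. The branching rule $s_{\hl}(u,X)=\sum_\kappa s_\kappa(u)\,s_{\hl/\kappa}(X)$, see \cite[Chapter~I, (5.9)]{Mac95}, shows that
\[
F(u)=\sum_\kappa s_{\hl/\kappa}(X)\det_{1\le i,j\le2m}\big(u_i^{\kappa_j+2m-j+k-\ell}\big),
\]
where $\kappa$ runs over the partitions with $2m$ parts. Since $\beta$ is strictly decreasing, \eqref{centre} shows that $u^\beta$ occurs only in the determinant with $\kappa=\hm$, where its coefficient is $1$. If $\hm$ has a negative entry, then $u^\beta$ does not occur at all. In either case, $[u^\beta]F(u)=s_{\hl/\hm}(X)$.

The left-hand side of \eqref{big} becomes the determinant whose rows list the values of
\[
\theta_1,\ldots,\theta_m,\quad\theta_m^*,\ldots,\theta_1^*,\quad\theta_{m+1},\ldots,\theta_n,\quad\theta_n^*,\ldots,\theta_{m+1}^*
\]
at $t^{\alpha_1},\ldots,t^{\alpha_{2n}}$. Move the second group of rows to the bottom. Each of these rows passes $2k$ others, so the sign does not change. Then reverse the order of the last $n$ rows and of the last $n$ columns, which again preserves the sign. The rows now belong to $\theta_1,\ldots,\theta_n,\theta_1^*,\ldots,\theta_n^*$ and the columns to $t^{a_1},\ldots,t^{a_n},t^{-a_1},\ldots,t^{-a_n}$. As $\theta_i^*(t^{\pm a_j})=\theta_i(t^{\mp a_j})$, this is the block matrix in the statement.
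\end{proof}

\section{Application of the block identity and proof of Theorem~\ref{main}}
\label{sec_proof}

\begin{proof}[Proof of Theorem~\ref{main}]
To see \eqref{block}, add the second block column to the first, and then subtract the first block row from the second. The result is block triangular with diagonal blocks $A+B$ and $A-B$. By Lemmas~\ref{lem_half} and~\ref{lem_full}, the identity \eqref{block} reads
\[
\Delta(X)\,s_{\hl/\hm}(X)=\chi^+_{\lambda/\mu}(x)\,\chi^-_{\lambda/\mu}(x)\,D(x)^2\prod_{r=1}^k\big(x_r^c-\x_r^c\big).
\]
For $r<s$ we have
\[
(x_r-x_s)(x_r-\x_s)(x_s-\x_r)(\x_s-\x_r)=(x_r+\x_r-x_s-\x_s)^2,
\]
so $\Delta(X)=D(x)^2\prod_{r}(x_r-\x_r)$. It follows that
\[
s_{\hl/\hm}(X)=\chi^-_{\lambda/\mu}(x)\,\chi^+_{\lambda/\mu}(x)\prod_{r=1}^k\frac{x_r^c-\x_r^c}{x_r-\x_r}.
\]
Since skew Schur polynomials are symmetric, this is \eqref{fact1} for $c=1$ and \eqref{fact2} for $c=\frac12$.
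\end{proof}

\begin{rem}\label{rem_explicit}
One explicit choice of the forms is $\theta_i(f)=[t^{b_i}]\,(f/E)$ for $i\le m$, with $1/E$ expanded as $\sum_{s\ge0}h_s(X)\,t^{-k-s}$. Here $h_s$ is the complete homogeneous symmetric polynomial, and $h_s=0$ for $s<0$. For $i\le m$ we then get
\[
A_{i,j}=h_{\lambda_j-\mu_i-j+i}(X),\qquad B_{i,j}=0.
\]
These entries also appear in the Jacobi--Trudi determinants of \cite{AFHS24,JLW24,JLWY25}. The other $k$ rows of $A\pm B$ are rows of Weyl's numerator.
\end{rem}

\begin{example}
Let $c=1$, $\lambda=(1,0)$ and $\mu=(0)$, and write $w=x_1+\x_1$. Then $a=(3,1)$ and $b=(1)$, and the forms of Remark~\ref{rem_explicit} give
\[
A=\begin{pmatrix}w&0\\x_1^3&x_1\end{pmatrix},\qquad B=\begin{pmatrix}0&0\\\x_1^3&\x_1\end{pmatrix}.
\]
By Lemma~\ref{lem_half}, $\oe_{(2,1)/(1)}(x_1)=w^2$ and $\sp_{(1,0)/(0)}(x_1)=w$. The shape $\hl/\hm=(3,2,1,0)/(2,1)$ consists of three cells in distinct rows and columns, so its Schur polynomial at $(x_1,\x_1)$ is indeed $w^3$.
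\end{example}

\begin{thebibliography}{99}

\bibitem{Alb23}
S.~P. Albion.
\newblock Universal characters twisted by roots of unity.
\newblock {\em Algebr. Comb.}, 6(6):1653--1676, 2023.

\bibitem{AFHS24}
S.~P. Albion, I.~Fischer, H.~H\"ongesberg, and F.~Schreier-Aigner.
\newblock Skew symplectic and orthogonal characters through lattice paths.
\newblock {\em European J. Combin.}, 122:104000, 2024.

\bibitem{AyyBeh19}
A.~Ayyer and R.~E. Behrend.
\newblock Factorization theorems for classical group characters, with applications to alternating sign matrices and plane partitions.
\newblock {\em J. Combin. Theory Ser. A}, 165:78--105, 2019.

\bibitem{AyyFis20}
A.~Ayyer and I.~Fischer.
\newblock Bijective proofs of skew Schur polynomial factorizations.
\newblock {\em J. Combin. Theory Ser. A}, 174:105241, 2020.
\newblock Our references are to the version arXiv:1905.05226.

\bibitem{Ciu97}
M.~Ciucu.
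\newblock Enumeration of perfect matchings in graphs with reflective symmetry.
\newblock {\em J. Combin. Theory Ser. A}, 77(1):67--97, 1997.

\bibitem{CiuKra09}
M.~Ciucu and C.~Krattenthaler.
\newblock A factorization theorem for classical group characters, with applications to plane partitions and rhombus tilings.
\newblock In {\em Advances in combinatorial mathematics}, pages 39--59. Springer, Berlin, 2009.

\bibitem{GooWal09}
R.~Goodman and N.~R. Wallach.
\newblock {\em Symmetry, representations, and invariants}, volume 255 of {\em Graduate Texts in Mathematics}.
\newblock Springer, 2009.

\bibitem{JLW24}
N.~Jing, Z.~Li, and D.~Wang.
\newblock Skew symplectic and orthogonal Schur functions.
\newblock {\em SIGMA}, 20:041, 2024.

\bibitem{JLWY25}
N.~Jing, Z.~Li, D.~Wang, and C.~Ye.
\newblock Skew odd orthogonal characters and interpolating Schur polynomials.
\newblock With an appendix with X.~Pan. arXiv:2502.15586, 2025.

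\bibitem{KoiTer90}
K.~Koike and I.~Terada.
\newblock Young diagrammatic methods for the restriction of representations of complex classical Lie groups to reductive subgroups of maximal rank.
\newblock {\em Adv. Math.}, 79(1):104--135, 1990.

\bibitem{Mac95}
I.~G. Macdonald.
\newblock {\em Symmetric functions and Hall polynomials}.
\newblock Oxford University Press, second edition, 1995.

\bibitem{Pro94}
R.~A. Proctor.
\newblock Young tableaux, Gelfand patterns, and branching rules for classical groups.
\newblock {\em J. Algebra}, 164(2):299--360, 1994.

\end{thebibliography}

\end{document}
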